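\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\CH{\mathrm{CH}}
\def\far{\mathrm{far}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\GL{\mathrm{GL}}
\def\dd{\mathrm{d}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
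\def\cM{\mathcal{M}}

\begin{document}
\title[CHOW RINGS OF STACKS OF POINTED WILD CYCLIC COVERS]{CHOW RINGS OF STACKS OF WILD CYCLIC COVERS WITH ARBITRARILY MANY MARKED POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow ring, hyperelliptic curve, Artin--Schreier cover, Franchetta conjecture}

\begin{abstract}
We compute the Chow ring of the stack $\cH_{g,n}$ of $n$-pointed smooth hyperelliptic curves in characteristic 2, in a range of degrees that does not depend on $n$: up to degree $g+1$ with rational coefficients, and up to degree $g$ with only 2 inverted when $n\geq5$. The main step is a generation theorem for all fiber powers of the universal cyclic cover of degree $p$ of a projective space in characteristic $p$. It also gives the Franchetta property in a range of codimensions for all powers of the generic double cover. For K3 surfaces of degree 2 in characteristic 2, this covers every power and every Hilbert scheme of points up to codimension 8.
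\end{abstract}
\maketitle

\section*{Introduction}
The Chow ring of the stack $\cH_{g,n}$ of $n$-pointed smooth hyperelliptic curves of genus $g\geq2$ is understood when $n$ is small compared with $g$. The integral ring for $n=0$ is due to Vistoli~\cite{Vis98}, Edidin and Fulghesu~\cite{EF09} and Di Lorenzo~\cite{DL18}. Building on work of Pernice~\cite{Per22}, Landi~\cite{Lan24} determined it for $n=1,2$. He also proved that it is generated by divisors for $n\leq2g+3$, and found almost all the relations. Canning and Larson~\cite{CL22} computed the rational ring for $n\leq2g+6$. All these papers exclude characteristic 2.

The bounds on $n$ come from the method, which describes the strata of $\cH_{g,n}$ as quotients of open subsets of vector or projective bundles. This cannot work for all $n$. Over $\mathbb{C}$, the space is of general type for $n\geq4g+7$ by~\cite{Sch20,BM21}, and $\cH_{2,20}=\cM_{2,20}$ carries a non-tautological class by~\cite{GP03}. For arbitrary $n$ the Picard group is known, by Scavia~\cite{Sca20} and Landi~\cite{Lan23}. So is the rational cohomology in a range of degrees depending only on $g$, by the stability theorems of~\cite{BDPW23,MPPRW24}. It is natural to ask for the Chow groups in such a range. We are not aware of a result of this kind, in any characteristic, already in codimension 2.

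In this paper we answer the question in characteristic 2. More generally, we treat cyclic covers of degree $p$ of a projective space of any dimension, in characteristic $p$.

\subsection*{Results and Strategy}
The base field $k$ has characteristic $p>0$, and we set $\Lambda=\Z[1/p]$. A subscript on a Chow group indicates the ring of coefficients.

\begin{definition}\label{def: intro}
Fix integers $l,d\geq1$. Let $P_j$ be the space of forms of degree $j$ on $\P^l$, and let $\LL$ be the total space of $\cO_{\P^l}(d)$. For $(h,f)\in P_d\times P_{pd}$, let $Y_{h,f}\subset\LL$ be the hypersurface
\[
y^p-h^{p-1}y=f,
\]
with the automorphism $\sigma:y\mapsto y+h$. Let $U\subset P_d\times P_{pd}$ be the open subset where $Y_{h,f}$ is smooth.

When $l=1$, these are curves of genus $g=(p-1)(pd-2)/2$. For $g\geq2$, we denote by $\cH_{p,g,n}$ the stack of such covers with $n$ distinct marked points; see Section~\ref{sec: prelim}. It contains the divisor $\cW^i$ where the $i$-th point is fixed by $\sigma$, and the divisor $\cZ^{i,j,a}$ where $\sigma^a$ maps the $i$-th point to the $j$-th.
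\end{definition}

For $p=2$ we have $d=g+1$, and $\cH_{2,g,n}$ is the whole stack $\cH_{g,n}$. In this case we write $\cZ^{i,j}$ for $\cZ^{i,j,1}$.

\begin{theorem}\label{thm: generators}
For every $n\geq1$ and every $q<(p-1)d$, the group $\CH^q(\cH_{p,g,n})_\Lambda$ is spanned by monomials in the divisor classes $\psi_i$, $[\cW^i]$ and $[\cZ^{i,j,a}]$.
\end{theorem}

For hyperelliptic curves we also find the relations.

\begin{theorem}\label{thm: half}
Let $\charac k=2$. For every $g\geq2$ and every $n\geq5$,
\[
\CH^q(\cH_{g,n})_\Lambda\simeq
\begin{cases}
\Lambda^n\oplus\Lambda/(2g+1) & \text{if }q=1,\\
\Lambda/((g+1)(2g+1)) & \text{if }q=2,\\
0 & \text{if }3\leq q\leq g.
\end{cases}
\]
The group in degree 2 is generated by $[\cZ^{1,2}]^2$.
\end{theorem}

The products of divisors are listed in~\eqref{eq: table}. With rational coefficients we can go further.

\begin{theorem}\label{thm: rational}
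Let $\charac k=2$, $g\geq2$ and $n\geq1$. There is a ring homomorphism
\[
\Q[\psi_1,\ldots,\psi_n]/(\psi_1,\ldots,\psi_n)^2\longrightarrow\CH^*(\cH_{g,n})_\Q
\]
which is bijective in degrees at most $g+1$. If $n\leq4g+5$, it is bijective in all degrees.
\end{theorem}

For instance, $\CH^2(\cM_{2,n})_\Q$ and $\CH^3(\cM_{2,n})_\Q$ vanish for every $n$ in characteristic 2.

A family of smooth projective varieties has the Franchetta property if the rational Chow groups of its generic fiber inject into the cohomology of the geometric generic fiber. O'Grady~\cite{OG13} asked whether this holds for the universal polarized K3 surface. Fu, Laterveer and Vial~\cite{FLV19} extended the question to hyper-K\"ahler varieties, and answered it for small powers and Hilbert schemes of complex K3 surfaces of low degree. Our last result has no restriction on the power.

\begin{theorem}\label{thm: Franchetta}
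Let $\charac k=2$, $l\geq1$ and $d\geq2$. Let $Y$ be the generic double cover $Y_{h,f}$ of $\P^l$, defined over $K=k(U)$, and let $\ell$ be an odd prime. For every $n\geq1$ and every $q<(2l-1)d$, the cycle class map
\[
\CH^q(Y^n)_\Q\longrightarrow H^{2q}(Y^n_{\overline K},\Q_\ell(q))
\]
is injective.
\end{theorem}

The same then holds for the powers of the generic hyperelliptic Jacobian when $q\leq g$, and for the Hilbert schemes of the generic K3 surface of degree 2 when $q\leq8$; see Corollary~\ref{cor: Jacobian K3}.

As in~\cite{CL22,Lan24}, induction on $n$ reduces the generation statements to the locus where the marked points have distinct images $x_1,\ldots,x_n$ in $\P^l$. We do not parametrize this locus. Instead, we split its Chow groups according to the characters of the group $\F_p^n$ that moves each point within its fiber. The summand of a non-trivial character $a=(a_1,\ldots,a_n)$ comes from the single equation
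\[
u^p-u=\sum_i a_i\,\frac{f(x_i)}{h(x_i)^p}.
\]
The right hand side is linear in $f$, and this forces the summand to be supported where that linear form is identically zero. A tangent space computation shows that this happens in codimension at least $(lp-1)d$, whatever $n$ is.

The support statement is the orthogonality of additive characters, read in Chow groups. The corresponding character sums appear in Bergstr\"om's point counts of $\cH_{g,n}$ in even characteristic~\cite{Ber09}. The passage from generators to injectivity through invariant theory follows Voisin~\cite{Voi08} and Tavakol~\cite{Tav18}.

\begin{remark}
The argument needs the degree of the cover to equal the characteristic. Thus our theorems complement those of~\cite{Lan24,CL22} and do not contain them. We have not been able to prove the analogues for unbounded $n$ in characteristic 0, and we do not determine the $p$-primary torsion.
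\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec: prelim} introduces the stacks and their divisors. Section~\ref{sec: far} contains the main vanishing result, and Section~\ref{sec: generators} deduces Theorem~\ref{thm: generators} from it. We prove Theorem~\ref{thm: Franchetta} in Section~\ref{sec: powers}, and Theorems~\ref{thm: half} and~\ref{thm: rational} in Section~\ref{sec: computation}.

\section{Preliminaries and the geometry of $\cH_{p,g,n}$}\label{sec: prelim}
We set $m=pd$. Chow groups of quotient stacks are those of~\cite{EG98}. Since $p$ divides $m$, a form $f\in P_m$ has a well defined differential $\dd f\in H^0(\P^l,\Omega^1(m))$.

\subsection{Description of $\cH_{p,g,n}$}
The map $Y_{h,f}\to\P^l$ is finite and flat of degree $p$. Its geometric fibers are $\sigma$-orbits, because
\begin{equation}\label{eq: orbit}
v^p-h^{p-1}v=\prod_{a\in\F_p}(v-ah).
\end{equation}
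If $Y_{h,f}$ is singular at a given point of $\LL$, then $h$ vanishes there, and the value and the differential of $f$ are prescribed. These are $l+2$ conditions, while $\dim\LL=l+1$. Hence $U$ is not empty. Let $\cY\to U$ be the universal smooth cover and $\cY^n$ its $n$-th fiber power.

Suppose that $l=1$ and $g\geq2$, so that $m>2$. Then $\dd f$ always has a zero, and so $h\neq0$ on $U$. Let
\[
G=P_d\rtimes(\GL_2/\mu_d)
\]
be the group of automorphisms of $\LL$ that cover an automorphism of $\P^1$ and are affine linear on the fibers. It acts on $U$ and on $\cY$. Translation by $s\in P_d$ sends $(h,f)$ to $(h,f+s^p-h^{p-1}s)$.

\begin{definition}
We set $\cH_{p,g}=[U/G]$, $\cP=[(U\times\P^1)/G]$ and $\cC^n=[\cY^n/G]$. The stack $\cH_{p,g,n}$ is the complement of the diagonals in $\cC^n$.
\end{definition}

\begin{remark}
Let $p=2$. A family of hyperelliptic curves is canonically a finite flat double cover $\pi:C\to P$ of a family of smooth curves of genus 0; see~\cite{LK79}. \'Etale locally on the base, one can identify $(P,\pi_*\cO_C/\cO_P)$ with $(\P^1,\cO(-d))$. One can also split the surjection $\pi_*\cO_C\to\cO(-d)$, as $H^1(\cO(d))=0$. These choices form a $G$-torsor, and after making them the algebra structure is given by an equation $y^2-hy=f$. Therefore $\cH_{2,g,n}=\cH_{g,n}$.

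For any $p$, let $\zeta$ be a primitive $p$-th root of unity and $\varpi=\zeta-1$. Our equation is the reduction of $((\varpi y+h)^p-h^p)/\varpi^p=f$; see~\cite{SOS89}. So our covers are reductions modulo $p$ of the uniform cyclic covers of~\cite{AV04,Lan23}, which explains the notation.
\end{remark}

\subsection{Tautological classes}
Let $\cX^n$ stand either for $\cY^n$, with $l$ arbitrary, or for $\cC^n$. For $i\neq j$ and $a\in\F_p$, let $\cZ^{i,j,a}\subset\cX^n$ be the locus where $\sigma^a$ maps the $i$-th point to the $j$-th. It is the image of a section of the map $\cX^n\to\cX^{n-1}$ that forgets the $j$-th point. The \emph{far locus} of $\cX^n$ is the complement of all the $\cZ^{i,j,a}$. By~\eqref{eq: orbit}, it is the locus where the $n$ points have distinct images in the projective space. For $\cC^n$ we denote it by $\cH^{\far}_{p,g,n}$, as in~\cite{Lan23}.

On $\cC^n$, let $w_i$ and $\theta_i$ be the first Chern classes of the $G$-equivariant line bundles $\cO(d)$ and $T_{\P^1}$ at the $i$-th point. The fixed scheme of $\sigma$ is cut out by $h$, and the equation of the curve is an invariant section of $\cO(d)^{\otimes p}$. Using adjunction, we get
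\begin{equation}\label{eq: psi}
[\cW^i]=w_i,\qquad\psi_i=(p-1)w_i-\theta_i.
\end{equation}

\begin{definition}
A class on $\cC^n$ is \emph{tautological} if it is a polynomial in the $w_i$, $\theta_i$ and $[\cZ^{i,j,a}]$. A class on $\cY^n$ is \emph{tautological} if it is a polynomial in the $n$ hyperplane classes and the $[\cZ^{i,j,a}]$.
\end{definition}

We will use the following standard fact for group actions that are not free.

\begin{lemma}\label{lem: transfer}
Let $\pi:X\to X'$ be a finite flat map of degree $N$ between schemes of finite type over a field. Suppose that a group $A$ of order $N$ acts on $X$ over $X'$, transitively on the geometric fibers. After inverting $N$, the pullback $\pi^*$ identifies $\CH_*(X')$ with $\CH_*(X)^A$.
\end{lemma}
\begin{proof}
Let $V\subset X$ be a subvariety with image $V'$. The components of $\pi^{-1}(V')$ are the translates of $V$, and they all have the same multiplicity. Comparing degrees over $V'$ gives $\pi^*\pi_*[V]=\sum_{\alpha\in A}[\alpha V]$. Moreover, $\pi_*\pi^*$ is multiplication by $N$.
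\end{proof}

\section{The Chow groups of the far locus}\label{sec: far}
In this Section $l$ is arbitrary, and we set $c=(lp-1)d$.

\begin{notation}\label{not: X}
Let $S$ be the space of $n$-tuples $x=(x_1,\ldots,x_n)$ of distinct points of $\P^l$. We also allow $S$ to be the subspace where $x_1$ is a fixed rational point. Set $B=S\times P_d\times P_m$. Let $X\to B$ be the scheme of tuples $(x,h,f,y_1,\ldots,y_n)$, where $y_i$ is a point of $Y_{h,f}$ over $x_i$. Here $Y_{h,f}$ may be singular, and we write $X^\circ$ for the open subscheme lying over $U$.
\end{notation}

The map $X\to B$ is finite and flat of degree $p^n$, so $X$ is equidimensional. Our goal is the following.

\begin{proposition}\label{prop: key}
The pullback $\CH^q(B)_\Lambda\to\CH^q(X)_\Lambda$ is surjective for $q<c$.
\end{proposition}

The group $\F_p^n$ acts on $X$, its $i$-th generator $\sigma_i$ sending $y_i$ to $y_i+h(x_i)$. For $a\in\F_p^n$, let $\CH^*(X)_a$ be the summand of $\CH^*(X)_{\Lambda[\zeta]}$ on which each $\sigma_i$ acts as $\zeta^{a_i}$. We use the same notation for other schemes with an action of $\F_p^n$. Until the last Subsection we fix $a\neq0$, and we set $I=\{i:a_i\neq0\}$.

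\subsection{Reduction to one Artin--Schreier cover}
Let $Q\subset S\times P_d$ be the open subset where $h(x_i)\neq0$ for all $i\in I$. On $Q\times P_m$ we have the function
\[
\lambda(f)=\sum_{i\in I}a_i\,\frac{f(x_i)}{h(x_i)^p},
\]
which is linear in $f$. Let $T\to Q\times P_m$ be the cover $u^p-u=\lambda(f)$, and let $\sigma_i$ act on it by $u\mapsto u+a_i$. We write $T^\circ$ for the part of $T$ over $U$.

\begin{lemma}\label{lem: reduction}
There are isomorphisms $\CH^*(X)_a\simeq\CH^*(T)_a$ and $\CH^*(X^\circ)_a\simeq\CH^*(T^\circ)_a$.
\end{lemma}
\begin{proof}
For $i\in I$, the automorphism $\sigma_i$ is the identity on the closed subscheme $h(x_i)=0$. Hence the cycles supported there have zero $a$-component. By localization, $\CH^*(X)_a\simeq\CH^*(X_Q)_a$, where $X_Q$ is the preimage of $Q$.

The formula $u=\sum_{i\in I}a_iy_i/h(x_i)$ defines an equivariant map $X_Q\to T$. Choose $i_0\in I$. Then $X_Q$ is obtained from $T$ by adjoining the $y_i$ with $i\neq i_0$, so the map is finite and flat of degree $p^{n-1}$. The kernel of the character $a$ acts transitively on its geometric fibers, and Lemma~\ref{lem: transfer} applies. The same argument works over $U$.
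\end{proof}

Let $\Gamma\subset Q$ be the closed subscheme where the linear form $\lambda$ is zero. Over $\Gamma$ the cover $T$ splits as $\Gamma\times P_m\times\F_p$.

\begin{lemma}\label{lem: support}
The group $\CH^*(T)_a$ is spanned by the $a$-components of the classes $[\Gamma'\times P_m\times\{0\}]$, where $\Gamma'$ runs over the subvarieties of $\Gamma$.
\end{lemma}
\begin{proof}
Zariski locally on $Q\setminus\Gamma$, we can solve the equation $u^p-u=\lambda(f)$ for one of the coefficients of $f$. Thus the part $T'$ of $T$ over $Q\setminus\Gamma$ is a locally trivial bundle of affine spaces, with coordinates $u$ and the other coefficients. By~\cite[Proposition 1.9]{Ful98}, every class on $T'$ is pulled back from $Q\setminus\Gamma$. So $\F_p^n$ acts trivially on $\CH^*(T')$, and $\CH^*(T')_a=0$.

By localization, $\CH^*(T)_a$ comes from $\Gamma\times P_m\times\F_p$. The statement follows from homotopy invariance, since the $p$ sheets are permuted transitively.
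\end{proof}

\subsection{The codimension of $\Gamma$}
\begin{lemma}\label{lem: rank}
Let $\Sigma\subset\P^l(\overline k)$ be a finite set of at least $m$ points. The linear map $f\mapsto(\dd f(x))_{x\in\Sigma}$ on $P_m$ has rank at least $c$.
\end{lemma}
\begin{proof}
Choose an affine chart containing $\Sigma$, with coordinates $z_1,\ldots,z_l$, such that $z_1$ separates the points of $\Sigma$. Multiplying $z_2,\ldots,z_l$ by a non-zero scalar does not change the rank, and the rank cannot increase when the scalar tends to 0. So we may assume that $\Sigma$ lies on the $z_1$-axis. Take
\[
f=f_1(z_1)+z_2f_2(z_1)+\cdots+z_lf_l(z_1),
\]
with $\deg f_1\leq m$ and $\deg f_j\leq m-1$ for $j\geq2$. Along the axis, $\dd f$ has components $f_1',f_2,\ldots,f_l$. These have degree less than $m$, so their values on $\Sigma$ determine them. The polynomials $f_1$ with $f_1'=0$ form a space of dimension $d+1$. Hence the rank is at least $(m-d)+(l-1)m=c$.
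\end{proof}

\begin{lemma}\label{lem: codim}
Near each of its geometric points, $\Gamma$ is contained in a smooth subvariety of $Q_{\overline k}$ of codimension $c$.
\end{lemma}
\begin{proof}
Any $m+1$ distinct points impose independent conditions on $P_m$. So if $\Gamma$ is not empty, then $|I|\geq m+2$. Each $f\in P_m$ gives a function $\lambda(f)$ on the smooth variety $Q$ that vanishes on $\Gamma$. For $i\in I\setminus\{1\}$, its partial differential with respect to $x_i$ is
\[
a_i\,\dd f(x_i)/h(x_i)^p,
\]
because the denominator is a $p$-th power. By Lemma~\ref{lem: rank}, at any given point we can find $c$ of these functions with independent differentials.
\end{proof}

\subsection{Final computation}
\begin{proof}[Proof of Proposition~\ref{prop: key}]
Since $\Lambda[\zeta]$ is free over $\Lambda$, we may take coefficients in $\Lambda[\zeta]$. The summand with $a=0$ is pulled back from $B$, by Lemma~\ref{lem: transfer}. The other summands vanish in degrees $q<c$, by Lemmas~\ref{lem: reduction},~\ref{lem: support} and~\ref{lem: codim}.
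\end{proof}

\section{Generators of the Chow ring}\label{sec: generators}
The next Lemma is the induction used in~\cite{CL22} and~\cite[Section 4]{Lan24}.

\begin{lemma}\label{lem: induction}
Fix a ring of coefficients and a bound $q_0\leq\infty$. Suppose that, for all $1\leq n'\leq n$, every class of degree less than $q_0$ on the far locus of $\cX^{n'}$ is the restriction of a tautological class. Then every class of degree less than $q_0$ on $\cX^n$ is tautological.
\end{lemma}
\begin{proof}
For $n=1$ the far locus is everything. For $n\geq2$, by localization it suffices to consider a class pushed forward from some $\cZ^{i,j,a}\simeq\cX^{n-1}$. By the projection formula, this is the product of $[\cZ^{i,j,a}]$ and the pullback of a class of smaller degree on $\cX^{n-1}$. The latter is tautological by induction on $n$.
\end{proof}

\begin{proposition}\label{prop: generators Y}
For every $n\geq1$ and every $q<(lp-1)d$, all classes in $\CH^q(\cY^n)_\Lambda$ are tautological.
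\end{proposition}
\begin{proof}
Take for $S$ the whole configuration space, so that $X^\circ$ is the far locus of $\cY^n$. The scheme $B$ is open in the product of $(\P^l)^n$ with an affine space, so the hyperplane classes generate its Chow ring. Now apply Proposition~\ref{prop: key} and Lemma~\ref{lem: induction}.
\end{proof}

For the stacks of curves we use the other choice of $S$.

\begin{lemma}\label{lem: stack}
Let $l=1$ and let $S$ be defined by $x_1=\infty$. Fix a ring of coefficients, and suppose that $\CH^q(X^\circ)=0$ for $0<q<q_0$. Then every class of degree less than $q_0$ on $\cH^{\far}_{p,g,n}$ is a polynomial in $w_1$ and $\theta_1$.
\end{lemma}
\begin{proof}
We have $\cH^{\far}_{p,g,n}\simeq[X^\circ/G_1]$, where $G_1\subset G$ is the stabilizer of $\infty$. This group is a semidirect product of a split unipotent group and $\Gm^2$. The two characters of the torus are its actions on the fibers of $\cO(d)$ and $T_{\P^1}$ at $\infty$. The unipotent part does not affect equivariant Chow groups. Applying the $\Gm$-bundle formula twice, we get
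\[
\CH^*(\cH^{\far}_{p,g,n})/(w_1,\theta_1)\simeq\CH^*(X^\circ).
\]
As $X^\circ$ is irreducible, the statement follows by induction on the degree.
\end{proof}

\begin{proposition}\label{prop: generators C}
For every $n\geq1$ and every $q<(p-1)d$, all classes in $\CH^q(\cC^n)_\Lambda$ are tautological.
\end{proposition}
\begin{proof}
With $x_1=\infty$, the scheme $B$ is open in an affine space. Proposition~\ref{prop: key} then gives $\CH^q(X^\circ)_\Lambda=0$ for $0<q<(p-1)d$. We conclude by Lemmas~\ref{lem: stack} and~\ref{lem: induction}.
\end{proof}

Restricting to $\cH_{p,g,n}$ and using~\eqref{eq: psi}, we obtain Theorem~\ref{thm: generators}.

\section{Powers of the generic double cover}\label{sec: powers}
From now on $p=2$. Let $d\geq2$, and let $Y=Y_{h,f}$ be a smooth double cover of $\P^l$ over an extension of $k$, with $h\neq0$. On $Y^n$, let $\xi_i$ be the $i$-th hyperplane class, and set
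\[
\Delta_{ij}=[\cZ^{i,j,0}],\qquad Z_{ij}=[\cZ^{i,j,1}],\qquad\delta_{ij}=Z_{ij}-\Delta_{ij}.
\]
By~\eqref{eq: orbit}, the sum $D_{ij}=Z_{ij}+\Delta_{ij}$ is the pullback of the diagonal of $\P^l$, hence a polynomial in $\xi_i$ and $\xi_j$. The class $\delta_{ij}=\delta_{ji}$ changes sign under $\sigma_i$ and under $\sigma_j$.

\begin{definition}
A \emph{standard monomial} is a product of classes $\delta_{ij}$ over pairwise disjoint pairs $\{i,j\}$, and of powers $\xi_r^{e_r}$ with $0\leq e_r\leq l$ over the remaining indices $r$.
\end{definition}

\begin{lemma}\label{lem: span}
The standard monomials span the subring of $\CH^*(Y^n)_\Q$ generated by the $\xi_i$, $\Delta_{ij}$ and $Z_{ij}$.
\end{lemma}
\begin{proof}
This ring is generated by the $\xi_i$ and the $\delta_{ij}$. Let $i,j,r$ be distinct. The class $\delta_{ir}$ has the same restriction to $\cZ^{i,j,0}$ as $\delta_{jr}$, and the same restriction to $\cZ^{i,j,1}$ as $-\delta_{jr}$. Therefore
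\begin{equation}\label{eq: triple}
\delta_{ij}\delta_{ir}=-D_{ij}\delta_{jr}.
\end{equation}
The class $\delta_{ij}^2$ on $Y^2$ is invariant under both involutions, so it is a polynomial in $\xi_i$ and $\xi_j$ by Lemma~\ref{lem: transfer}. Using these two facts, we can lower the number of factors $\delta_{ij}$ in a monomial until their pairs are disjoint.

Finally, $d\xi_i\Delta_{ij}$ and $d\xi_iZ_{ij}$ are represented by the same cycle, namely the fixed divisor of $\sigma$ embedded diagonally. Thus $\xi_i\delta_{ij}=0$.
\end{proof}

\begin{lemma}\label{lem: independent}
The standard monomials of degree less than $(2l-1)d$ are linearly independent in the geometric $\ell$-adic cohomology of $Y^n$.
\end{lemma}
\begin{proof}
We may work over an algebraically closed field. Lift $h$ and $f$ to characteristic 0, and lift $\sigma$ to $y\mapsto h-y$. Smooth and proper base change reduces us to a double cover branched along a smooth hypersurface of degree $2d$. Hence $H^*(Y)=H^*(\P^l)\oplus V$, where the anti-invariant part $V$ lies in degree $l$ and has dimension
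\[
b=\frac{(2d-1)^{l+1}+(-1)^l}{2d}.
\]
The class of $\delta_{ij}$ is $-2$ times the component of the diagonal in $V\otimes V$.

Consider a standard monomial of degree less than $(2l-1)d$ with $r$ factors $\delta_{ij}$. If $l=1$, then $2r\leq2d-2=b$. If $l\geq2$, then $2r\leq4d-2\leq4d^2-6d+3\leq b$. In both cases $V\otimes\overline{\Q}_\ell$ contains $r$ mutually orthogonal hyperbolic planes.

By the K\"unneth decomposition, it suffices to separate the monomials given by the perfect matchings of a fixed set of $2r$ indices. Given a matching, put a hyperbolic basis of the $s$-th plane in the two slots of its $s$-th pair. The resulting tensor pairs non-trivially with the monomial of that matching, and trivially with all the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Franchetta}]
The restriction from $\CH^q(\cY^n)$ to the generic fiber is surjective. By Proposition~\ref{prop: generators Y} and Lemma~\ref{lem: span}, the standard monomials span $\CH^q(Y^n)_\Q$. By Lemma~\ref{lem: independent}, their cohomology classes are independent.
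\end{proof}

\begin{corollary}\label{cor: Jacobian K3}
Keep the assumptions of Theorem~\ref{thm: Franchetta}, and let $n\geq1$.
\begin{enumerate}
\item Let $l=1$ and let $J$ be the Jacobian of $Y$. Then $\CH^q(J^n)_\Q$ injects into cohomology for $q\leq g$. In particular, Beauville's eigenspaces $\CH^q_{(s)}(J^n)$ of~\cite{Bea86} vanish for $s\neq0$ in this range.
\item Let $l=2$. Then $\CH^q(\mathrm{Hilb}^nY)_\Q$ injects into cohomology for $q<3d$. For $d=3$ the surface $Y$ is a K3 surface of degree 2, and the range is $q\leq8$.
\end{enumerate}
\end{corollary}
\begin{proof}
The map $Y^g\to J$ given by $(v_j)\mapsto\sum_j(v_j-\sigma v_j)$ is surjective. So the pullback from $J^n$ to $Y^{gn}$ is injective on rational Chow groups. This proves the first part, since the eigenspaces with $s\neq0$ are homologically trivial.

By de Cataldo and Migliorini~\cite{dCM02}, the incidence correspondences indexed by the partitions of $n$ embed $\CH^q(\mathrm{Hilb}^nY)_\Q$ into a sum of groups $\CH^{q-n+j}(Y^j)_\Q$ with $j\leq n$. These correspondences are defined over $K$, and injectivity can be checked over $\overline K$. They preserve homological triviality, which gives the second part.
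\end{proof}

\section{Computation of $\CH^*(\cH_{g,n})$ in characteristic 2}\label{sec: computation}
In this Section $l=1$, $g\geq2$, $d=g+1$ and $\Lambda=\Z[1/2]$.

\subsection{Intersection of Chow classes}
We define $\Delta_{ij}$, $Z_{ij}$ and $\delta_{ij}$ on $\cC^n$ as in the previous Section, and we set $\xi_i=\theta_i/2$. On the fibers of $\cC^n\to\cH_g$, these restrict to the classes with the same names.

\begin{lemma}\label{lem: relations}
In $\CH^*(\cC^n)_\Lambda$, the classes $t=w_i-d\xi_i$ and $\gamma=\xi_i^2$ are pulled back from $\cH_g$ and do not depend on $i$. For distinct $i,j,r$ we have
\begin{gather}
(2g+1)t=0,\qquad t^2=-g(g+1)\gamma,\qquad Z_{ij}+\Delta_{ij}=\xi_i+\xi_j,\label{eq: rel1}\\
\delta_{ij}\xi_i=\delta_{ij}\xi_j,\qquad\delta_{ij}w_i=0,\label{eq: rel2}\\
\delta_{ij}\delta_{ir}=-(\xi_i+\xi_j)\delta_{jr},\qquad\delta_{ij}^2=2(\xi_i-w_i)(\xi_i+\xi_j).\label{eq: rel3}
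\end{gather}
\end{lemma}
\begin{proof}
A line bundle on a fiber power of $\cP\to\cH_g$ that is trivial on the fibers comes from $\cH_g$. This applies to $2w_i-d\theta_i$, which gives the claim on $t$. It also applies to twice the diagonal of $\cP^2$ minus $\theta_1+\theta_2$. That bundle is trivial on the diagonal, hence trivial. So the diagonal has class $\xi_1+\xi_2$, which gives the last formula of~\eqref{eq: rel1}. Since $\xi_1$ and $\xi_2$ agree on the diagonal, we get $\xi_1^2=\xi_2^2$. Multiplying by $\xi_2$ and pushing forward along the second factor shows that $\xi_1^2$ comes from $\cH_g$.

The differential of the equation of the universal curve is a nowhere vanishing section of $\Omega^1_{\LL}\otimes\cO(2d)$ on $\cC$. The Chern roots of this bundle are $w_1$ and $2w_1-\theta_1$. Thus
\[
0=w_1(w_1-\xi_1)=(2g+1)t\xi_1+t^2+g(g+1)\gamma.
\]
Pushing forward to $\cH_g$ gives $(2g+1)t=0$, and the formula for $t^2$ follows.

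The first formula of~\eqref{eq: rel2} holds because $\xi_i$ and $\xi_j$ agree on both $\cZ^{i,j,a}$. These two divisors meet in the fixed scheme of $\sigma$, so $Z_{ij}\Delta_{ij}=w_i\Delta_{ij}=w_iZ_{ij}$. This gives $\delta_{ij}w_i=0$. It also gives the formula for $\delta_{ij}^2=(\xi_i+\xi_j)^2-4Z_{ij}\Delta_{ij}$. The remaining formula is proved as~\eqref{eq: triple}.
\end{proof}

Let $M$ be the odd part of $(g+1)(2g+1)$. By the Lemma, the classes $t$, $\gamma$ and $\delta_{ij}\xi_i$ are torsion.

\begin{lemma}\label{lem: orders}
The class $t$ has order $2g+1$. The orders of $\gamma$ and $\delta_{ij}\xi_i$ are multiples of $M$.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $N$ be either $2g+1$ or the odd part of $g+1$. Accordingly, consider the curve of genus $g$
\[
v^2+v=z^{2g+1}\qquad\text{or}\qquad v^2+v=\sum_{j=1}^{(g+1)/N}\frac1{z^N-s_j},
\]
where the $s_j$ are distinct and non-zero. The group $\mu_N$ acts by scaling $z$. It fixes the two points over $z=0$, where the cover is \'etale. Placing all markings at one of them gives a map $B\mu_N\to\cC^n$.

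Write $\CH^*(B\mu_N)=\Z[\chi]/(N\chi)$, where $\chi$ is the class of the tangent line. The classes $w_i$ and $Z_{ij}$ pull back to 0, and $\theta_i$ and $\Delta_{ij}$ pull back to $\chi$. So $t$, $\gamma$ and $\delta_{ij}\xi_i$ pull back to $-(g+1)\chi/2$, $\chi^2/4$ and $-\chi^2/2$. The statement follows because $g+1$ and $2g+1$ are coprime.
\end{proof}

\subsection{The Chow ring with 2 inverted}
\begin{proof}[Proof of Theorem~\ref{thm: half}]
By Proposition~\ref{prop: generators C}, the classes $t$, $\xi_i$ and $\delta_{ij}$ generate $\CH^*(\cC^n)_\Lambda$ in degrees at most $g$. By Lemmas~\ref{lem: independent} and~\ref{lem: orders}, their only relation in degree 1 is $(2g+1)t=0$. Removing the diagonals imposes $\delta_{ij}=Z_{ij}=\xi_i+\xi_j$. This computes $\CH^1(\cH_{g,n})_\Lambda$, for every $n\geq1$.

On $\cH_{g,n}$, the first formula of~\eqref{eq: rel3} and the second of~\eqref{eq: rel2} become
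\begin{equation}\label{eq: open}
\gamma+\xi_i\xi_j+\xi_i\xi_r+\xi_j\xi_r=0,\qquad(\xi_i+\xi_j)(d\xi_i+t)=0.
\end{equation}
Take four distinct indices. Add the first relation for $\{i,j,r\}$ and $\{i,j,s\}$, and subtract it for $\{i,r,s\}$ and $\{j,r,s\}$. The result is $\xi_i\xi_j=\xi_r\xi_s$. Since $n\geq5$, all the products $\xi_i\xi_j$ with $i\neq j$ are therefore equal to one class $\epsilon$. Then~\eqref{eq: open} and~\eqref{eq: rel1} give
\begin{equation}\label{eq: table}
\xi_i\xi_j=\epsilon,\qquad\xi_i^2=-3\epsilon,\qquad t\xi_i=(g+1)\epsilon,\qquad t^2=3g(g+1)\epsilon.
\end{equation}
So $\epsilon$ generates the group in degree 2, we have $M\epsilon=0$, and $[\cZ^{1,2}]^2=-4\epsilon$. For distinct $i,j,r$ we have $\epsilon\xi_i=\xi_i\xi_j\xi_r=\epsilon\xi_j$, and also $\epsilon\xi_i=\xi_i^2\xi_j=-3\epsilon\xi_j$. Hence $\epsilon\xi_i=0$, and then $t\epsilon=0$. This proves the vanishing for $3\leq q\leq g$.

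It remains to show that $\epsilon$ has order $M$. By Lemma~\ref{lem: relations}, the group $\CH^2(\cC^n)_\Lambda$ is spanned by the classes in the first row below. Distinct letters denote distinct indices, and we take one class $\delta_{ij}\xi_i$ for each unordered pair.
\[
\begin{array}{c|cccccc}
 & \gamma & t\xi_i & \delta_{ij}\xi_i & \xi_i\xi_j & \delta_{ij}\xi_r & \delta_{ij}\delta_{rs}\\ \hline
\rho & -3 & g+1 & -2 & 1 & 2 & 4
\end{array}
\]
We claim that the second row defines a homomorphism $\rho:\CH^2(\cC^n)_\Lambda\to\Z/M$. Consider a linear relation among these classes. The last three types do not occur in it, by Lemma~\ref{lem: independent}, as the first three are torsion. Decomposing under $\F_2^n$ shows that each term involving some $\delta_{ij}\xi_i$ vanishes separately. What is left has the form $\alpha\gamma+\sum_i\beta_it\xi_i=0$. Multiplying by $\prod_{j\neq i}\xi_j$ and pushing forward to $\cH_g$ gives $\beta_it=0$. Hence also $\alpha\gamma=0$, and the claim follows from Lemma~\ref{lem: orders}.

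The kernel of the restriction to $\cH_{g,n}$ is spanned by the products of $2\Delta_{ij}=\xi_i+\xi_j-\delta_{ij}$ with the divisor classes not involving the index $j$. These are $t$, $\xi_i$, $\xi_r$, $\delta_{ir}$ and $\delta_{rs}$. By Lemma~\ref{lem: relations}, the values of $\rho$ on the five products are
\[
d+d-2d,\qquad-3+1+2,\qquad1+1-2,\qquad-2+2+0,\qquad2+2-4.
\]
They all vanish, so $\rho$ descends to $\CH^2(\cH_{g,n})_\Lambda$. Since $\rho(\epsilon)=1$, the proof is complete.
\end{proof}

\subsection{The rational Chow ring}
We return to the setting of Section~\ref{sec: far}, with $x_1=\infty$ and $a\neq0$. So far we have not used the smoothness of the curve there. It gives relations among the generators of Lemma~\ref{lem: support}.

Since $\lambda(h^2)=|I|$, the scheme $\Gamma$ is empty if $|I|$ is odd. Suppose that $|I|=2e+2$, and let $H$ be a form with divisor $\sum_{i\in I}x_i$. As its degree is even, $\omega=\dd H/H$ is a rational 1-form on $\P^1$. Its poles are the $x_i$ with $i\in I$, and they are simple with residue 1. In any affine coordinate $z$, the derivative $H'$ is a polynomial in $z^2$. So, over a geometric point $x\in S$, the divisor of zeros of $\omega$ is $2R_x$ for an effective divisor $R_x$ of degree $e$.

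\begin{lemma}\label{lem: Gamma}
A geometric point $(x,h)$ of $Q$ lies in $\Gamma$ if and only if $\dv h\leq R_x$.
\end{lemma}
\begin{proof}
By the residue theorem, $\lambda(f)$ is the sum of the residues of $f\omega/h^2$ at the roots of $h$. The divisor $2\dv h$ has degree $m$, so the restriction of $f\in P_m$ to it is arbitrary. Therefore $\lambda=0$ exactly when $\omega/h^2$ has no pole at the roots of $h$.
\end{proof}

We may thus assume $e\geq d$. Let $E\subset S\times(\P^1)^e$ be the scheme of tuples $(x,b_1,\ldots,b_e)$ for which the divisor of zeros of $\omega$ is $2\sum_jb_j$. It is finite and surjective over $S$.

\begin{definition}
Let $V\subset E$ be a subvariety, and let $J\subset\{1,\ldots,e\}$ have $d$ elements. Consider the variety of triples $(v,h,f)\in V\times U$ with $\dv h=\sum_{j\in J}b_j(v)$. Setting $u=0$ gives a finite map from it to $T^\circ$. We denote by $\Phi_J(V)\in\CH^*(T^\circ)_\Q$ the pushforward of its fundamental class.
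\end{definition}

The scheme $\Gamma$ is a $\Gm$-bundle over its image $\overline\Gamma\subset S\times\P(P_d)$, so its Chow groups are pulled back from $\overline\Gamma$. By Lemma~\ref{lem: Gamma}, each $J$ gives a finite surjection from $E_{\mathrm{red}}$ to $\overline\Gamma$. Together with Lemma~\ref{lem: support}, this shows that the $a$-components of the $\Phi_J(V)$ span $\CH^*(T^\circ)_a\otimes\Q$.

\begin{lemma}\label{lem: sum}
For every $V$ and every subset $J_0$ with $d-1$ elements,
\[
\sum_{j\notin J_0}\Phi_{J_0\cup\{j\}}(V)=0.
\]
\end{lemma}
\begin{proof}
Let $\widetilde V$ be the variety of triples $(v,b,h)$, where $v\in V$, the point $b\in\P^1$ differs from the $x_i$ with $i\in I$, and $\dv h=b+\sum_{j\in J_0}b_j(v)$. It is finite over $Q$. Set $\widetilde T=\widetilde V\times_QT^\circ$. This scheme is finite over $T^\circ$ and \'etale over $\widetilde V\times P_m$.

Locally on $\widetilde V$, choose an affine coordinate $z$ in which $b$ is finite. Write $h=(z-b)h_0$ and $\kappa=H'/(Hh_0^2)$. The function $\kappa$ is regular at $z=b$. Since $H'/h_0^2$ has zero derivative, we have $\kappa'=\kappa^2h_0^2$. Evaluating all functions of $z$ at $b$, the residue theorem gives
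\[
\lambda(f)=\Res_{z=b}\frac{f\kappa\,\dd z}{(z-b)^2}=\kappa f'+\kappa^2h'^2f.
\]
The term $\kappa f'$ is the coefficient of $(\dd z/(z-b))^2$ in the quadratic differential $\omega\cdot\dd(f/h^2)$, so it does not depend on the coordinate. Hence $\phi=u+\kappa f'$ is a regular function on $\widetilde T$. From $u^2+u=\lambda(f)$ we get
\[
\phi(\phi+1)=\kappa^2\,(f'^2+h'^2f).
\]
The last factor is a unit, because it vanishes exactly when $Y_{h,f}$ is singular at its point over the root $b$ of $h$. The divisor of $\kappa(b)$ is $2\sum_{j\notin J_0}(b=b_j)$, and on it $\phi=u$. Therefore
\[
\dv\phi=4\sum_{j\notin J_0}(b=b_j,\ u=0).
\]
Pushing forward to $T^\circ$ gives the relation.
\end{proof}

\begin{proposition}\label{prop: rational far}
We have $\CH^q(X^\circ)_\Q=0$ for $0<q\leq g+1$. If $n\leq4g+5$, the same holds for all $q>0$.
\end{proposition}
\begin{proof}
The summand with $a=0$ vanishes in positive degrees, by Lemma~\ref{lem: transfer}. By Lemma~\ref{lem: reduction}, it remains to consider $\CH^q(T^\circ)_a\otimes\Q$ for $a\neq0$. We already know that it vanishes for $q<d$.

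In degree $d$, it is spanned by the classes attached to the components of $\overline\Gamma$ of dimension $\dim S$. We claim that there is only one such component, even over $\overline k$. Choose $x\in S(\overline k)$ so that the points $x_i$ with $i\in I$ are the roots of $z^{2e+2}+z$ in some coordinate. Then $R_x$ is supported at one point, so $\overline\Gamma$ has a single point over $x$. As $\overline\Gamma$ is finite over $S$, each component of dimension $\dim S$ contains this point. The corresponding components of $\Gamma$ have codimension $d$ in $Q$ and meet each other. By Lemma~\ref{lem: codim}, they coincide.

Now let $V$ be a component of $E$ that dominates $S$. By the claim, all the $\Phi_J(V)$ are positive multiples of one class, whose $a$-component spans the group in degree $d$. Lemma~\ref{lem: sum} shows that this class is zero.

Finally, suppose that $n\leq4g+5$. Then $2e+2\leq4d$, that is, $e<2d$. Consider rational functions on the subsets of $\{1,\ldots,e\}$ of a given size. Let $\partial$ be the operator that sums over the subsets with one more element, and let $\partial^*$ be its adjoint. On functions of subsets of size $d$,
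\[
\partial^*\partial-\partial\partial^*=(2d-e)\,\mathrm{id}.
\]
Thus $\partial$ is injective there, a special case of~\cite{Got66}. Lemma~\ref{lem: sum} says that $\partial$ kills the vector-valued function $J\mapsto\Phi_J(V)$. Hence all the $\Phi_J(V)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rational}]
By Proposition~\ref{prop: rational far} and Lemmas~\ref{lem: stack} and~\ref{lem: induction}, every rational class on $\cH_{g,n}$ in the stated degrees is a polynomial in $t$ and the $\xi_i$. Rationally we have $t=\gamma=0$, and $\psi_i=(g-1)\xi_i$ by~\eqref{eq: psi}. The second relation in~\eqref{eq: open}, which holds for all $n\geq2$, gives $\xi_i\xi_j=0$. So all products of two $\psi$ classes vanish. The $\psi_i$ are linearly independent by the computation of $\CH^1$ in the proof of Theorem~\ref{thm: half}.
\end{proof}

\end{document}
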